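\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{pf}{\noindent{\em Proof:} }{\hfill$\square$\medskip}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\liek}{{\bf k}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\lred}{\call_{\rm red}}
\newcommand{\mred}{M_{\rm red}}
\newcommand{\dred}{D_{\rm red}}
\newcommand{\ered}{E_{\rm red}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the quantization formula\\ for symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Hamiltonian action of a compact connected Lie group $K$ on a compact
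symplectic manifold $M$ with prequantum line bundle $\call$, such that $0$ is a
regular value of the moment map. For $K$ of rank one, and under some conditions
on the fixed points of a maximal torus, Jeffrey and Kirwan proved that the
invariant Riemann-Roch number $RR^K(\call)$ equals the Riemann-Roch number
$RR(\lred)$ on the reduced orbifold.

We give a short proof which needs neither restriction and uses no index theorem
or fixed point formula. Starting from the deformation of Tian and Zhang, we
write down a bounded perturbation of a Dirac operator on $M$ whose invariant
kernel is an exact copy of the kernel of a Dirac operator on the quotient. The
estimates come from an integration by parts and the spectral gap of the
harmonic oscillator.
\end{abstract}

\section{Introduction}

Let a compact connected Lie group $K$, with Lie algebra $\liek$, act on a
compact symplectic manifold $(M,\omega)$ with equivariant moment map
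$\mu:M\to\liek^*$. We take $0$ to be a regular value of $\mu$. Then $K$ has
finite stabilizers on the submanifold $Z=\mu^{-1}(0)$, and
$$\mred=Z/K$$
is a symplectic orbifold. Let $\call$ be a Hermitian line bundle with
$c_1(\call)=\omega$, to which the action lifts in the way prescribed by $\mu$.
It induces an orbifold line bundle $\lred=(\call|_Z)/K$ on $\mred$.

Choose an invariant almost complex structure $J_0$ compatible with $\omega$,
meaning that $g_0=\omega(\cdot,J_0\cdot)$ is a Riemannian metric. It determines
spin$^c$ Dirac operators on $M$ and on $\mred$, with coefficients in $\call$ and
$\lred$. The {\em Riemann-Roch number} $RR^K(\call)$ is the index of the first
on invariant sections, and $RR(\lred)$ is the index of the second. If $M$ is
K\"ahler, Hodge theory (see \cite{Ba} for orbifolds) turns these definitions into
\begin{align*}
RR^K(\call)&=\sum_j(-1)^j\dim H^j(M,\call)^K,\\
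RR(\lred)&=\sum_j(-1)^j\dim H^j(\mred,\lred).
\end{align*}
Our aim is a short proof of the following statement, which was conjectured by
Guillemin and Sternberg \cite{GS}.

\medskip
\noindent{\bf Theorem \ref{main}:} {\em If $0$ is a regular value of $\mu$, then
$RR^K(\call)=RR(\lred)$.}
\medskip

This contains the main theorem of Jeffrey and Kirwan \cite[Theorem 6.2]{JK}, in
both its K\"ahler and its almost complex form. There $K$ has rank one, and for
$SO(3)$ and $SU(2)$ conditions are placed on the values of $\mu$ at the fixed
points of a maximal torus. Their proof computes the two sides separately, by
means of their residue formula, the holomorphic Lefschetz formula and
Kawasaki's Riemann-Roch theorem.

Shorter proofs in rank one were given for $U(1)$ by Duistermaat, Guillemin,
Meinrenken and Wu \cite{DGMW}, and for $SU(2)$ by Meinrenken
\cite[Appendix]{Me}. They apply the Atiyah-Segal-Singer fixed point formula to
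$M$ and to a symplectic cut. When the action on $Z$ is not free, the cut is an
orbifold and the equivariant index theorem for orbifolds is needed as well. The
theorem for general $K$ is due to Meinrenken \cite{Me}. There are also proofs by
transversally elliptic operators \cite{Pa,PV}, by $K$-homology and $KK$-theory
\cite{So,Ro}, by a localized index and its product formula when $K$ is a torus
\cite{FFY}, and by algebraic geometry when $M$ is projective \cite{Te}.

The work closest to ours is the analytic proof of Tian and Zhang \cite{TZ},
which builds on ideas of Witten \cite{W1,W2}. From \cite{TZ} we take the
deformed operator (\ref{Dt}), the observation that the cross term in its square
has order zero on invariant sections, the substance of the pointwise bound in
Lemma \ref{point}, and the plan of treating separately a neighbourhood of $Z$
and its complement. Most of their proof consists of two pieces of analysis, and
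our contribution is to replace both.

Away from $Z$, they compare the operator with a harmonic oscillator in
coordinates about each critical point of $|\mu|^2$, possibly degenerate, and
glue the local estimates. We integrate by parts once, against an explicit
global vector field, as in the usual proof of Heisenberg's inequality. Near
$Z$, they apply the asymptotic analysis of Bismut and Lebeau \cite{BL}. We keep
the Gaussian embedding used there, but first arrange that the operator is
exactly a product, of the kind in the multiplicative axiom of \cite{AS}. No
asymptotic expansion is then needed, and the two kernels can be identified
directly. The resulting argument is the same for all groups, and for free and
locally free actions. From index theory it uses only the Fredholm property and
regularity of elliptic operators.

Section 2 fixes notation and states the standard facts we use. Section 3
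constructs the product operator near $Z$, and Section 4 proves the estimate on
the rest of $M$. Section 5 combines the two.

\section{Preliminaries}

Identify $\liek^*$ with $\liek$ by an invariant inner product, and let $(X_a)$
be an orthonormal basis. For $X\in\liek$ let $X_M$ be the vector field it
generates, and put $\mu_X=\langle\mu,X\rangle$. We write $V_a$ and $\mu_a$ for
these when $X=X_a$. All that we need from the moment map and prequantum
conditions\footnote{Our signs are as follows: $d\mu_X=\omega(X_M,\cdot)$, the
curvature of $\call$ is $-2\pi i\omega$, and $X$ acts on sections of $\call$ by
Kostant's operator $-\nabla_{X_M}+2\pi i\mu_X$.} is that
\begin{gather}
\grad\mu_X=J_0X_M\quad\mbox{for the metric $g_0$,}\label{grad}\\
\mbox{$X$ acts on the fibre $\call_p$ by $2\pi i\mu_X(p)$ whenever $X_M(p)=0$.}
\label{kos}
\end{gather}

Let $(g,J)$ be any invariant almost Hermitian structure on $M$. Regard $TM$ as
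a Hermitian vector bundle, and put $E=\Lambda_\CC TM\otimes\call$, graded by
parity. Let $\eps(v)$ be exterior multiplication by a tangent vector $v$, let
$\iota(v)$ be its adjoint, and set
$$c(v)=\eps(v)-\iota(v),\qquad \hat c(v)=\eps(v)+\iota(v).$$
Then
\begin{equation}\label{cliff}
c(v)c(w)+c(w)c(v)=-2g(v,w),\qquad \hat c(Jv)=ic(v).
\end{equation}
The Lie derivative $L_Xs=\frac{d}{d\tau}\big|_{\tau=0}\exp(-\tau X)\cdot s$ on
sections of $E$ is skew-adjoint, kills invariant sections, and satisfies
$[L_X,\phi]=X_M\phi$ for functions $\phi$. At a zero $p$ of $X_M$ we have
$(L_Xs)(p)=-X\cdot s(p)$, where the dot is the action on the fibre $E_p$.

By a {\em Dirac operator} we mean an invariant, odd, formally self-adjoint
first order differential operator $D$ on $E$ with $[D,\phi]=c(\grad\phi)$ for
real functions $\phi$. An example is the self-adjoint part of
$\sum_jc(e_j)\nabla_{e_j}$, where $(e_j)$ is a real orthonormal frame and
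$\nabla$ is an invariant Hermitian connection. Any two Dirac operators differ
by a bundle map. The isomorphism $v\mapsto\sqrt2\,g(v,\cdot)^{0,1}$ identifies
$E$ with $\Lambda^{0,*}T^*M\otimes\call$, and in the K\"ahler case it makes
$\sqrt2(\bar\partial+\bar\partial^*)$ a Dirac operator.

For an odd operator on invariant sections, $\ind$ will denote the dimension of
the even part of its kernel minus that of the odd part. We use the following
standard fact \cite[Chapter III, \S\S5, 7]{LM}.

\begin{prop}\label{fred}
Let $D$ be a Dirac operator, and let $P$ be an odd self-adjoint operator on
invariant sections which is bounded in every Sobolev norm. Then the kernel of
$D+P$ on invariant sections is finite dimensional and consists of smooth
sections. The integer $\ind(D+P)$ does not depend on $D$ or $P$, and is
constant along paths of structures $(g,J)$.
\end{prop}

Indeed, by elliptic regularity this integer is the Fredholm index of $D+P$ as a
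map from even invariant $H^1$ sections to odd invariant $L^2$ sections, and $P$
is compact between these spaces. For $(g_0,J_0)$ it is $RR^K(\call)$ by
definition.

To describe $RR(\lred)$, let $\liek_Z\subset TZ$ be the bundle spanned by the
$V_a$, and let $H$ be its $g_0$-orthogonal complement in $TZ$. By (\ref{grad})
the normal bundle of $Z$ is $J_0\liek_Z$. So there is an orthogonal splitting
\begin{equation}\label{split}
TM|_Z=H\oplus\liek_Z\oplus J_0\liek_Z,
\end{equation}
and $H$ is $J_0$-invariant. It is the pullback of the tangent bundle of
$\mred$, with its reduced almost Hermitian structure. The $\lred$-valued
$(0,*)$-forms on the orbifold $\mred$ are therefore the invariant sections of
$$\ered=\Lambda_\CC H\otimes\call|_Z.$$
Give $Z$ the metric which is $g_0$ on $H$ and for which the $V_a$ are
orthonormal and orthogonal to $H$. Its measure pushes forward to a constant
multiple of the orbifold measure on $\mred$. Let $\dred$ be the self-adjoint
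part of $\sum_jc(e_j)\nabla_{e_j}$, where now $(e_j)$ is an orthonormal frame
of $H$ and $\nabla$ is an invariant Hermitian connection on $\ered$. This is a
differential operator on $Z$. On invariant sections it is a Dirac operator of
the orbifold $\mred$, so that
\begin{equation}\label{rrred}
RR(\lred)=\ind\dred .
\end{equation}

Finally, let $V=\sum_a\mu_aV_a$. This invariant vector field is the Hamiltonian
vector field of $f=\frac12|\mu|^2$. The Tian-Zhang deformation of a Dirac
operator $D$ is
\begin{equation}\label{Dt}
D_t=D+itc(V)=D+t\,\hat c(JV),\qquad t>0.
\end{equation}
From now on sections are smooth, $\|\cdot\|$ is the $L^2$ norm, and $C$ stands
for various constants independent of $t$ and of the section.

\section{The product operator near the zero level}

Let $\pi$ be the nearest point projection onto $Z$ for the metric $g_0$. Since
$0$ is a regular value and $M$ is compact, $(\pi,\mu)$ identifies
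$U=\mu^{-1}({\mathcal B})$ equivariantly with $Z\times{\mathcal B}$, for a small
open ball ${\mathcal B}\subset\liek$ about $0$. Radial parallel transport
identifies $\call|_U$ with $\pi^*(\call|_Z)$. We write $(z,\xi)$ for points of
$U$, and $\partial_a=\partial/\partial\xi_a$. Stabilizers in $U$ are finite
because $\pi$ is equivariant, so
\begin{equation}\label{nozero}
\mbox{$V$ has no zeros in $U\setminus Z$.}
\end{equation}

Define an invariant almost Hermitian structure $(g_1,J_1)$ on $U$ as follows.
On $\pi^*H$ it is the pullback of $(g_0,J_0)$. The fields $V_a,\partial_a$ are
orthonormal and orthogonal to $\pi^*H$, and $J_1V_a=\partial_a$. Since $V_a$
differs from the corresponding vector field on $Z$ by a combination of the
$\partial_b$, the measure of $g_1$ is the product measure.

\begin{lemma}\label{patch}
There is a path of invariant almost Hermitian structures on $M$ from
$(g_0,J_0)$ to a structure $(g,J)$ which equals $(g_1,J_1)$ near $Z$ and equals
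$(g_0,J_0)$ outside a compact subset of $U$.
\end{lemma}
\begin{pf}
The $2$-form $\omega_1=g_1(J_1\cdot,\cdot)$ agrees with $\omega$ at the points
of $Z$. Indeed, the $\partial_a$ span $J_0\liek_Z$ there. For both forms the
last two summands of (\ref{split}) are isotropic and orthogonal to $H$. The
forms agree on $H$, and
$\omega(V_a,\partial_b)=\partial_b\mu_a=\delta_{ab}=\omega_1(V_a,\partial_b)$.

Choose an invariant function $\rho:M\to[0,1]$, equal to $1$ near $Z$, whose
support is so close to $Z$ that $\omega+\tau\rho(\omega_1-\omega)$ is
nondegenerate for $0\le\tau\le1$. Polar decomposition \cite[\S2.5]{MS}
assigns canonically to a nondegenerate $2$-form and a metric an almost
Hermitian structure, and returns the given structure where the two are already
compatible. Apply it to these forms and the metrics $g_0+\tau\rho(g_1-g_0)$.
\end{pf}

We use $(g,J)$ for the rest of the proof. Near $Z$ the $\partial_a$ span a
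trivial Hermitian bundle with fibre $\liek_\CC$, and $E$ is the graded tensor
product $\Lambda\liek_\CC\otimes\ered$. On its sections let $\dred$ act in the
variable $z$, with the usual sign rule, and let
$$O_t=\sum_a\bigl(c(\partial_a)\,\partial_a+t\xi_a\,\hat c(\partial_a)\bigr)$$
act in the variable $\xi$. These two operators are formally self-adjoint, and
they anticommute.

\begin{lemma}\label{model}
There are a Dirac operator $D$ for $(g,J)$ and an $r>0$ such that, over the
subset $\{|\mu|<3r\}$ of $U$, we have $(g,J)=(g_1,J_1)$ and
$$D_t=\dred+O_t\quad\mbox{on invariant sections.}$$
\end{lemma}
\begin{pf}
Near $Z$ consider
$$\dred+\sum_ac(\partial_a)\,\partial_a+\sum_ac(V_a)L_{X_a}.$$
This operator is odd and invariant, and its commutator with $\phi$ is
$c(\grad\phi)$. It is formally self-adjoint, since $c(V_a)$ and $L_{X_a}$ are
commuting skew-adjoint operators. So near $Z$ it differs from any global Dirac
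operator by a bundle map. Cutting off that map gives a Dirac operator $D$ on
$M$ which agrees with it near $Z$. The last sum kills invariant sections, and
$JV=\sum_a\xi_a\partial_a$ near $Z$.
\end{pf}

Fix such $D$ and $r$. By Proposition \ref{fred} and Lemma \ref{patch},
$\ind D=RR^K(\call)$.

Put $b_a=\partial_a+t\xi_a$. Then
$O_t=\sum_a(\eps(\partial_a)b_a+\iota(\partial_a)b_a^*)$ and
$[b_a,b_{a'}^*]=2t\delta_{aa'}$, so
$$O_t^2=\sum_ab_a^*b_a+2t\sum_a\eps(\partial_a)\iota(\partial_a).$$
This is a harmonic oscillator on $L^2(\liek,\Lambda\liek_\CC)$, as in
\cite{W1}. Its kernel is spanned by the function $\gamma=e^{-t|\xi|^2/2}$ in
degree zero, and the rest of its spectrum lies in $[2t,\infty)$.

Let $\chi$ be a smooth radial function on $\liek$ with values in $[0,1]$, equal
to $1$ for $|\xi|\le r$ and to $0$ for $|\xi|\ge2r$. Through $\mu$ it is also a
function on $M$. Define two maps, depending on $t$, from invariant sections of
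$\ered$ to invariant sections of $E$ by
$$Iu=\frac{\chi\gamma}{\|\chi\gamma\|}\otimes u,\qquad
Ru=\frac{\gamma\grad\chi}{\|\chi\gamma\|}\otimes u,$$
where the norms are taken over $\liek$. The map $I$ is an even isometry, and
$R$ is odd. (If $Z$ is empty, take $3r<\min|\mu|$; then $\chi=0$ on $M$ and
$I=R=0$.)

\begin{prop}\label{near}
{\bf (a)} We have $D_tI=I\dred+R$, $\;R^*I=0$ and $\|R\|\le C$.

\noindent{\bf (b)} If $s$ is an invariant section of $E$ with $I^*s=0$, then
$\|D_t(\chi s)\|^2\ge2t\|\chi s\|^2$.
\end{prop}
\begin{pf}
{\bf (a)} The first identity follows from Lemma \ref{model} and
$O_t(\chi\gamma)=\gamma\grad\chi$. The second holds because $Iu$ and $Ru$ have
degrees $0$ and $1$ in $\Lambda\liek_\CC$. For the bound, note that
$\gamma\le e^{-tr^2/2}$ where $\grad\chi\neq0$, while
$\chi\gamma\ge e^{-tr^2/2}$ on the ball $|\xi|\le r$.

{\bf (b)} The hypothesis says that for each $z$ the function
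$(\chi s)(z,\cdot)$ is orthogonal to the kernel $\gamma\otimes(\ered)_z$ of
$O_t$. Since $\dred$ and $O_t$ anticommute,
$\|D_t(\chi s)\|^2=\|\dred(\chi s)\|^2+\|O_t(\chi s)\|^2\ge2t\|\chi s\|^2$.
\end{pf}

\section{The estimate away from the zero level}

Let $M_r$ be the compact set $\{|\mu|\ge r\}$, and put
$$A=i\bigl(D\,c(V)+c(V)D\bigr)+2i\sum_a\mu_aL_{X_a}.$$
By (\ref{cliff}), $[A,\phi]=-2iV\phi+2iV\phi=0$ for every function $\phi$, so
$A$ is a bundle map. The Lie derivatives kill an invariant section $s$, and
therefore
\begin{equation}\label{square}
\|D_ts\|^2=\|Ds\|^2+t\int_M\re\langle As,s\rangle+t^2\int_M|V|^2|s|^2 .
\end{equation}
For large $t$ the last term dominates the middle one, except near the zeros of
$V$. So we compute $A$ there. Let $Q$ be the Riemannian Hessian of
$f=\frac12|\mu|^2$, regarded as a symmetric endomorphism of $TM$.

\begin{lemma}\label{point}
At a zero $p\in M_r$ of $V$, the map $A_p$ is self-adjoint and
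$$A_p\ge4\pi r^2-\tr|Q_p|.$$
\end{lemma}
\begin{pf}
For a symmetric real endomorphism $S$ of $T_pM$ put
$N(S)=\sum_j\eps(Se_j)\iota(e_j)$, where $(e_j)$ is any real orthonormal basis.
This is linear in $S$. If $Se_j=\lambda_je_j$, then $N(S)=\sum_j\lambda_jP_j$,
where each $P_j=\eps(e_j)\iota(e_j)$ is an orthogonal projection. In
particular $S\ge0$ implies $N(S)\ge0$.

By (\ref{nozero}) and Lemma \ref{patch}, $(g,J)=(g_0,J_0)$ near $p$. So
$JV=\grad f$ there, by (\ref{grad}). This vector field vanishes at $p$ and has
derivative $Q$. Choose the basis so that $Qe_j=q_je_j$. Since
$ic(V)=\hat c(JV)$, the first term of $A$ acts at $p$ by
$$\sum_jc(e_j)\,\hat c(Qe_j)=\sum_jq_j(2P_j-1)=2N(Q)-\tr Q.$$

Put $\beta=\mu(p)$, so that $\beta_M(p)=V(p)=0$, and let $B$ be the Hessian of
$\mu_\beta$ at $p$. Differentiating (\ref{grad}) shows that $\beta$ acts on
$T_pM$ by $-JB$. Hence $B$ is complex linear. Its extension to
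$\Lambda_\CC T_pM$ as a derivation is $\frac12N(B)$, because basis vectors $e$
and $Je$ contribute equally to $N(B)$. With (\ref{kos}), this shows that
$\beta$ acts on $E_p$ by $2\pi i|\beta|^2-\frac i2N(B)$. The second term of $A$
acts at $p$ by $-2i$ times this, so
$$A_p=4\pi|\beta|^2+N(Q-B)+\bigl(N(Q)-\tr Q\bigr).$$
By the chain rule $Q-B=\sum_ad\mu_a\otimes d\mu_a\ge0$, so $N(Q-B)\ge0$.
Finally $N(Q)-\tr Q=-\sum_jq_j(1-P_j)\ge-\sum_j|q_j|$, and $|\beta|\ge r$.
\end{pf}

The loss $\tr|Q_p|$ can be recovered as a divergence. Fix $\eta>0$ with
$\eta\dim M<4\pi r^2$, and define a smooth vector field on $M$ by
\begin{equation}\label{W}
W=Q\,(Q^2+\eta^2)^{-1/2}\,JV.
\end{equation}

\begin{lemma}\label{field}
There is a $\theta\in(0,1)$ such that $|W|\le\theta|V|$ on $M$. At every zero
of $V$ in $M_r$, the map $A+\dv W$ is positive definite.
\end{lemma}
\begin{pf}
The norm of $Q(Q^2+\eta^2)^{-1/2}$ is less than $1$ at each point, and $M$ is
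compact. At a zero $p\in M_r$ of $V$ the derivative of $JV$ is $Q$, so
$$\dv W(p)=\sum_j\frac{q_j^2}{(q_j^2+\eta^2)^{1/2}}\ge\sum_j(|q_j|-\eta)
>\tr|Q_p|-4\pi r^2.$$
Now apply Lemma \ref{point}.
\end{pf}

\begin{prop}\label{far}
There is a $\delta>0$ such that, for all large $t$, every invariant section $s$
supported in $M_r$ satisfies $\|D_ts\|^2\ge\delta t\|s\|^2$.
\end{prop}
\begin{pf}
Let $\nabla$ be a Hermitian connection on $E$. Integration by parts gives
$$t\int_M(\dv W)|s|^2=-2t\int_M\re\langle\nabla_Ws,s\rangle
\le\theta\|\nabla s\|^2+\theta t^2\int_M|V|^2|s|^2.$$
The operator $D^2-\nabla^*\nabla$ has order at most one and $\theta<1$, so
$\theta\|\nabla s\|^2\le\|Ds\|^2+C\|s\|^2$. Substituting in (\ref{square}), we
find
$$\|D_ts\|^2\ge t\int_M\bigl(m+(1-\theta)t|V|^2\bigr)|s|^2-C\|s\|^2,$$
where $m(x)$ is the least eigenvalue of the self-adjoint part of $A+\dv W$ at
$x$. The function $m$ is continuous, and by Lemma \ref{field} it is positive at
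the zeros of $V$ in $M_r$. Thus the open sets $\{m+\kappa|V|^2>0\}$, which
increase with $\kappa$, cover $M_r$. By compactness there are $\kappa$ and
$\delta>0$ with $m+\kappa|V|^2\ge2\delta$ on $M_r$. The claim follows as soon as
$(1-\theta)t\ge\kappa$ and $\delta t\ge C$.
\end{pf}

\section{Identification of the two kernels}

We remove the error $R$ in Proposition \ref{near}(a) by setting, on invariant
sections,
$$D'=D_t-RI^*-IR^*.$$

\begin{prop}\label{kernel}
For large $t$, the map $I$ restricts to an isomorphism of graded vector spaces
from the invariant kernel of $\dred$ onto the kernel of $D'$.
\end{prop}
\begin{pf}
Proposition \ref{near}(a) and $I^*I=1$ give $D'I=I\dred$. Taking adjoints gives
$I^*D'=\dred I^*$. So $I$ embeds the first kernel in the second, and $I^*$ maps
the second to the first. Since any $s$ is the sum of $II^*s$ and a section
killed by $I^*$, it remains to show that $D's=0$ and $I^*s=0$ force $s=0$.

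For such an $s$ we have $D_ts=IR^*s$, so $\|D_ts\|\le C\|s\|$. The commutator
$[D_t,\chi]=c(\grad\chi)$ does not depend on $t$. Hence $D_t(\chi s)$ and
$D_t((1-\chi)s)$ also have norm at most $C\|s\|$. Apply Proposition
\ref{near}(b) to $\chi s$ and Proposition \ref{far} to $(1-\chi)s$. We get
$$\|s\|\le\|\chi s\|+\|(1-\chi)s\|\le Ct^{-1/2}\|s\|,$$
and so $s=0$ when $t$ is large.
\end{pf}

\begin{theorem}\label{main}
Let a compact connected Lie group $K$ act on a compact symplectic manifold $M$,
with moment map $\mu$ and equivariant prequantum line bundle $\call$. If $0$ is
a regular value of $\mu$, then
$$RR^K(\call)=RR(\lred).$$
\end{theorem}
\begin{pf}
Fix a large $t$. The operator $D'-D$ is odd and self-adjoint. It is bounded in
every Sobolev norm, being made of smooth bundle maps and of integration in
$\xi$ against smooth functions of compact support. Propositions \ref{fred} and
\ref{kernel}, with (\ref{rrred}), now give
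$RR^K(\call)=\ind D=\ind D'=\ind\dred=RR(\lred)$.
\end{pf}

\noindent{\bf Remark:} At the end of \cite{JK} an example of Vergne, the action
of $SU(2)$ on $\CC P^1$, is cited to show that some extra hypotheses are
needed. This does not conflict with Theorem \ref{main}. For
$\call={\mathcal O}(k)$ with $k\ne0$ the set $Z$ is empty, and $RR^K(\call)$ is
nonzero only for $k=-2$. In that case $\omega(\cdot,J_0\cdot)$ is negative
definite, so $\omega$ is not a K\"ahler form.

The numerical hypotheses of \cite{JK} cannot take the place of positivity
either. They hold for $\call={\mathcal O}(-3)\boxtimes{\mathcal O}(1)$ on
$\CC P^1\times\CC P^1$ with the diagonal action of $SU(2)$, where the moment
map takes the values $\pm2,\pm4$ at the torus fixed points. Here $Z$ is empty,
but the only cohomology of $\call$ is $H^1=\CC^2\otimes\CC^2$, so
$RR^K(\call)=-1$. Compatibility of $J_0$ with $\omega$ must therefore include
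positivity, as it does in this paper.

\end{document}
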